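\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\B}{\mathbb{B}^2}
\newcommand{\dV}{\,dV_{\mathbb{B}^2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantization for Moser-Trudinger equations]{An elementary proof of quantization for Moser-Trudinger equations in the Poincar\'e disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantization theorem of Chen, Hua, Lu, Peng and Wang for positive solutions of
\[
-\Delta_{\B}u=\lambda ue^{u^2},\qquad 0<\lambda<\tfrac14,
\]
in the Poincar\'e disk. The Pohozaev identity reduces the radial equation to a first order differential inequality which can be integrated explicitly. This replaces the rescaling, the second order expansion and the fixed point argument of the original proof. No uniform bound on the Dirichlet energy is assumed. The energy tends to $4\pi$ and concentrates at one point as $\lambda\to0$, the solutions are compact up to M\"obius transformations when $\lambda$ stays away from $0$ and $\frac14$, and the energy is at least a constant times $(1-4\lambda)^{-1/2}$ as $\lambda\to\frac14$.
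\end{abstract}

\maketitle

{\small {\bf Keywords:} Moser-Trudinger equations; Poincar\'e disk; Quantization; Pohozaev identity.}

\section{Introduction}

This paper deals with positive solutions $u\in W^{1,2}(\B)$ of the Moser-Trudinger equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&-\Delta_{\B}u=\lambda ue^{u^2},\quad x\in\B,\\
&u(x)\to0\quad\text{as }\rho(x)\to\infty.
\end{aligned}
\right.
\end{equation}
Here $\B$ is the Poincar\'e disk, $\rho(x)$ is the geodesic distance from $x$ to the origin, and $0<\lambda<\frac14$. The question is how the solutions and their Dirichlet energy
\[
E(u):=\int_{\B}|\nabla_{\B}u|^2\dV
\]
behave as $\lambda$ varies. We begin with the earlier work on this question.

For the same equation in a bounded planar domain, Druet \cite{D} proved that sequences of solutions with bounded energy lose energy only in integer multiples of $4\pi$. Druet and Thizy \cite{DT} then showed that the weak limit of a blowing-up sequence is zero and that each concentration point carries exactly $4\pi$. In the Euclidean disk, radial solutions with large maximum were studied by ODE methods by Atkinson and Peletier \cite{AP}, McLeod and McLeod \cite{McL}, and Ogawa and Suzuki \cite{OS}. Malchiodi and Martinazzi \cite{MM} proved the following result.

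\medskip
\noindent\textbf{Theorem A.}
Let $u_k\in H^1_0(B_1)$ be positive solutions of $-\Delta u_k=\lambda_ku_ke^{u_k^2}$ in the unit disk $B_1\subset\mathbb R^2$, with $\max u_k\to\infty$. Then $\|\nabla u_k\|_{L^2(B_1)}^2\to4\pi$ and $u_k\rightharpoonup0$ in $H^1_0(B_1)$.
\medskip

Chen, Lu, Xue and Zhu \cite{CLXZ} found a second approach, based on the uniqueness of positive solutions, which covers hyperbolic balls of finite radius. More recently, a priori energy bounds in smooth bounded simply connected domains were obtained by Hu, Wu and Zou \cite{HWZ} and, with weights that are $C^2$ up to the boundary, by Chen, Luo, Peng and Zhong \cite{CLPZ}. These results do not apply to \eqref{eq}, whose Euclidean form has the singular weight $4(1-|x|^2)^{-2}$. The whole Poincar\'e disk was treated by Chen, Hua, Lu, Peng and Wang \cite[Theorem 1.1]{CHLPW}.

\medskip
\noindent\textbf{Theorem B.}
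Let $u_k\in W^{1,2}(\B)$ be positive solutions of \eqref{eq} with $\lambda=\lambda_k\in(0,\frac14)$. Suppose that $\lambda_k\to\lambda_0$ and $E(u_k)\le M_0$. Then, modulo M\"obius transformations and along a subsequence:

(i) for $\lambda_0=0$, the $u_k$ blow up at the origin, $E(u_k)\to4\pi$, and both $|\nabla_{\B}u_k|^2\dV$ and $\lambda_ku_k^2e^{u_k^2}\dV$ converge weakly to $4\pi\delta_0$;

(ii) for $0<\lambda_0<\frac14$, the $u_k$ converge in $W^{1,2}(\B)$ to a positive radial solution of \eqref{eq} with $\lambda=\lambda_0$;

(iii) for $\lambda_0=\frac14$, the $u_k$ converge to $0$ in $C^2(\B)$.
\medskip

The proof in \cite{CHLPW} follows the scheme of \cite{MM}. The solutions are rescaled to a Liouville bubble, the next term of the expansion is found by solving the linearized equation, and the remainder is controlled on a long interval by the contraction mapping theorem. Part (iii) requires in addition the asymptotics at infinity of solutions with $\lambda=\frac14$. Our purpose is to prove Theorem B without any of these steps. The argument also removes the hypothesis $E(u_k)\le M_0$ and gives the following statement.

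\begin{theorem}\label{thm}
Let $u_k\in W^{1,2}(\B)$ be positive solutions of \eqref{eq} with $\lambda=\lambda_k\in(0,\frac14)$, and let $\lambda_k\to\lambda_0$. After composition with a M\"obius transformation, each $u_k$ is radially decreasing, and the following assertions hold.

(i) If $\lambda_0=0$, then $u_k(0)\to\infty$, $E(u_k)\to4\pi$, and
\begin{equation}\label{conc}
|\nabla_{\B}u_k|^2\dV\rightharpoonup4\pi\delta_0,\qquad
\lambda_ku_k^2e^{u_k^2}\dV\rightharpoonup4\pi\delta_0.
\end{equation}

(ii) If $0<\lambda_0<\frac14$, then a subsequence converges in $W^{1,2}(\B)$ to a positive radial solution of \eqref{eq} with $\lambda=\lambda_0$.

(iii) If $\lambda_0=\frac14$, then there is a constant $C$, independent of $k$, such that
\begin{equation}\label{end}
\|u_k\|_{C^2(\B)}^2\le C\sqrt{1-4\lambda_k}\,E(u_k)
\qquad\text{and}\qquad
E(u_k)\ge\frac{1}{C\sqrt{1-4\lambda_k}}.
\end{equation}
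\end{theorem}

\begin{remark}
Theorem \ref{thm} contains Theorem B, since the first inequality in \eqref{end} gives $u_k\to0$ in $C^2(\B)$ when $E(u_k)\le M_0$. The second inequality shows that case (iii) of Theorem B in fact never occurs. For least energy solutions, the divergence of the energy as $\lambda\to\frac14$ was proved, without a rate, in \cite[Section 4]{CHLPW}. The applications to existence and uniqueness given in that paper are not considered here.
\end{remark}

Let us describe the main step. Write a radial solution as $v(s)$, where $s=\ln\frac1{|x|}$, and put $c=u(0)$. The Pohozaev identity, combined with nothing more than $v\le c$, gives
\begin{equation}\label{idea}
cv'\ge2\big(1-e^{-c(c-v)/2}\big)\quad\text{on }(0,\infty).
\end{equation}
Thus, outside a small core, $u$ decreases essentially at least as fast as $\frac2c\ln\frac1{|x|}$, all the way to the boundary. Integration of \eqref{idea} leads to the global bound
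\[
\lambda c^2|x|^2e^{cu(x)}\le60\qquad(c\ge2).
\]
This bound takes the place of the decay estimate that \cite{MM,CHLPW} extract from the expansion. As in those papers, such an estimate forces $\lambda\to0$ when $c\to\infty$ and leaves no energy outside the core.

The logarithmic variable goes back to Moser \cite{Mo}. Its use for estimating radial solutions is classical \cite{AP,McL}, and a Pohozaev identity was applied to the rescaled Euclidean problem in \cite{OS}. What is new here, to our knowledge, is the direct derivation of the quantization from \eqref{idea}. Apart from calculus, we use only the Sobolev embedding, the strong maximum principle and standard elliptic regularity \cite{GT}.

Section \ref{s2} contains a Poincar\'e inequality and the radial symmetry of solutions. Section \ref{s3} treats blow-up and proves Theorem \ref{thm}. Two decay estimates needed when $\lambda_0>0$ are proved in Appendix \ref{sa}.

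\medskip
\noindent{\bf Notations.} $B_r$ is the Euclidean disk of radius $r$ centered at the origin, and $|A|$ is the Lebesgue measure of a set $A$. The norm of $C^2(\B)$ is taken with respect to the hyperbolic metric. The letter $C$ denotes positive constants whose value may vary. A \emph{solution} always means a positive solution of \eqref{eq} in $W^{1,2}(\B)$ with $0<\lambda<\frac14$.

\section{Auxiliary facts}\label{s2}

\subsection{The Poincar\'e disk}
The space $\B$ is the disk $B_1$ with the metric $4(1-|x|^2)^{-2}|dx|^2$, so that
\[
dV_{\B}=\frac{4\,dx}{(1-|x|^2)^2},\qquad
\Delta_{\B}=\frac{(1-|x|^2)^2}{4}\Delta,\qquad
|x|=\tanh\frac{\rho(x)}2,\qquad
E(w)=\int_{B_1}|\nabla w|^2dx.
\]
The space $W^{1,2}(\B)$ is the completion of $C_c^\infty(\B)$ in the norm $E^{1/2}$, and hence coincides with $H^1_0(B_1)$. The M\"obius transformations of the disk are isometries and act transitively. Like all isometries, they preserve \eqref{eq} and $E$.

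\subsection{An improved Poincar\'e inequality}
For $w\in C_c^\infty(\B)$, expand the square in
\[
\int_{B_1}\Big|\nabla w+\frac{xw}{1-|x|^2}\Big|^2dx\ge0
\]
and integrate by parts, using $\operatorname{div}\frac{x}{1-|x|^2}=\frac2{(1-|x|^2)^2}$. By density we obtain
\begin{equation}\label{poin}
E(w)\ge\frac14\int_{\B}(2-|x|^2)w^2\dV\ge\frac14\int_{\B}w^2\dV,\qquad w\in W^{1,2}(\B).
\end{equation}
This is a known inequality; compare \cite[Lemma 3.1]{MS}.

Solutions are smooth, by Trudinger's embedding and interior regularity, and they are bounded because they vanish at infinity. By \eqref{poin}, the equation may therefore be tested with any function in $W^{1,2}(\B)$. In particular,
\begin{equation}\label{test}
E(u)=\lambda\int_{\B}u^2e^{u^2}\dV.
\end{equation}

\begin{lemma}\label{low}
Every solution satisfies
\[
\max_{\B}u^2\ge\ln\frac1{4\lambda}
\qquad\text{and}\qquad
\sup_{x\in\B}\frac{u^2(x)}{1-|x|^2}\ge\frac12.
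\]
\end{lemma}

\begin{proof}
By \eqref{poin} and \eqref{test}, there is a point $x$ with $4\lambda e^{u^2(x)}\ge2-|x|^2$. At this point $u^2\ge\ln\frac1{4\lambda}$, and also $u^2\ge\ln(2-|x|^2)\ge\frac12(1-|x|^2)$.
\end{proof}

\subsection{Symmetry of positive solutions}
The next fact is proved in \cite[Section 2]{CHLPW} by means of an integral equation. We include the direct moving plane argument, in the standard form used on noncompact manifolds by Almeida, Damascelli and Ge \cite{ADG}.

\begin{proposition}\label{sym}
A solution which attains its maximum at the origin is radial.
\end{proposition}

\begin{proof}
Put $f(t)=\lambda te^{t^2}$, an increasing convex function on $[0,\infty)$. Fix $\mu\in(\lambda,\frac14)$ and a compact set $K\subset\B$ outside which $f'(u)\le\mu$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=0$. Let $H_t$ be the open half-plane which contains $\gamma((t,\infty))$ and is bounded by the geodesic orthogonal to $\gamma$ at $\gamma(t)$. Denote by $I_t$ the reflection in $\partial H_t$, and set
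\[
u^t=u\circ I_t,\qquad w_t=(u-u^t)^+\mathbf 1_{H_t},\qquad A_t=K\cap\{w_t>0\}.
\]
Since $u=u^t$ on $\partial H_t$, we have $w_t\in W^{1,2}(\B)$. Test the equations of $u$ and $u^t$ with $w_t$. By \eqref{poin}, H\"older's inequality and the embedding $H_0^1(B_1)\subset L^4(B_1)$,
\[
E(w_t)\le\int_{\B}f'(u)w_t^2\dV\le4\mu E(w_t)+C\int_{A_t}w_t^2\,dx\le\big(4\mu+C|A_t|^{1/2}\big)E(w_t),
\]
with $C$ independent of $t$. Hence $w_t\equiv0$ whenever $|A_t|$ is small enough. This is the case for large $t$, because then $H_t\cap K=\emptyset$. Let
\[
t_0=\inf\{\tau\ge0:\ w_t\equiv0\text{ for all }t\ge\tau\}.
\]
For each $t\ge t_0$, the function $u^t-u$ is nonnegative and superharmonic in $H_t$. So either $u^t>u$ in $H_t$, or $u^t\equiv u$.

Suppose that $t_0>0$. If $u^{t_0}>u$ in $H_{t_0}$, then $\mathbf 1_{A_t}\to0$ pointwise off $\partial H_{t_0}$ as $t\to t_0$. Thus $|A_t|\to0$, and $w_t\equiv0$ for $t$ near $t_0$, against the definition of $t_0$. If $u^{t_0}\equiv u$, then $\gamma(2t_0)$ is a maximum point of $u$. It lies in $H_{t_1}$ for $t_1=\frac32t_0$, so $u^{t_1}\equiv u$ as well. Now $I_{t_1}\circ I_{t_0}$ maps $\gamma(\tau)$ to $\gamma(\tau+t_0)$. Therefore $u(\gamma(nt_0))=u(0)$ for all $n\in\mathbb N$, which contradicts the decay of $u$.

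Hence $t_0=0$ and $u\le u\circ I_0$ in $H_0$. Reversing $\gamma$ gives the opposite inequality. So $u$ is symmetric about every diameter, and is radial.
\end{proof}

\section{Quantization of positive solutions}\label{s3}

A M\"obius transformation moves a maximum point of a solution to the origin. By Proposition \ref{sym}, we may thus assume from now on that all solutions are radial, with $c:=u(0)=\max u$. The blow-up is described by the following result.

\begin{proposition}\label{blow}
Let $u_k$ be radial solutions with parameters $\lambda_k$ and with $c_k=u_k(0)\to\infty$. Then $\lambda_k\to0$, $E(u_k)\to4\pi$, and \eqref{conc} holds.
\end{proposition}

We first prove two lemmas about a single radial solution $u$. For $s>0$, define
\[
v(s)=u(x)\quad\text{where }|x|=e^{-s},\qquad\quad P(s)=\frac{\lambda e^{v^2(s)}}{\sinh^2s}.
\]
Since $4|x|^2(1-|x|^2)^{-2}=\sinh^{-2}s$, problem \eqref{eq} becomes
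\begin{equation}\label{ode}
-v''=vP,\qquad v(0)=0,\qquad v(\infty)=c,\qquad v'(\infty)=0.
\end{equation}
In particular,
\begin{equation}\label{mass}
v'(s)=\int_s^\infty vP\,dt>0,
\end{equation}
so $u$ is strictly decreasing in $|x|$. Put $D=E(u)/2\pi$. By \eqref{test}, \eqref{poin} and the Cauchy-Schwarz inequality,
\begin{equation}\label{D}
D=\int_0^\infty(v')^2ds=\int_0^\infty v^2P\,ds,\qquad
\int_0^\infty\frac{v^2}{\sinh^2s}\,ds\le4D,\qquad v^2(s)\le Ds.
\end{equation}

\begin{lemma}\label{poh}
For all $s>0$,
\begin{equation}\label{upper}
vv'\le2\coth s,\qquad\lambda v^2e^{v^2}\le e^{2s},
\end{equation}
and
\begin{equation}\label{lower}
cv'\ge2\big(1-e^{-c(c-v)/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $P'=2(vv'-\coth s)P$. Together with \eqref{ode}, this gives $\big((v')^2+P\big)'=-2P\coth s$. Both $v'$ and $P$ vanish at infinity, so we obtain the Pohozaev identity
\[
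v'(s)^2+P(s)=2\int_s^\infty P(t)\coth t\,dt.
\]
For $t\ge s$ we have $v(s)\le v(t)\le c$ and $1\le\coth t\le\coth s$. Comparing with \eqref{mass}, we find
\begin{equation}\label{two}
\frac{2v'}{c}\le(v')^2+P\le\frac{2v'\coth s}{v}.
\end{equation}

The second inequality in \eqref{two} can be written as
\[
(vv'-\coth s)^2+v^2P\le\coth^2s.
\]
Hence $vv'\le2\coth s$ and $\lambda v^2e^{v^2}\le\cosh^2s$, which proves \eqref{upper}.

Put $z=2-cv'$. The first inequality in \eqref{two} says that $cP\ge v'z$, and so
\[
z'=cvP\ge vv'z.
\]
Thus $ze^{-v^2/2}$ is nondecreasing. Its limit at infinity is $2e^{-c^2/2}$, whence
\[
z\le2e^{-(c^2-v^2)/2}\le2e^{-c(c-v)/2}.
\]
This is \eqref{lower}.
\end{proof}

\begin{lemma}\label{key}
If $c\ge2$, then
\begin{equation}\label{point}
\lambda c^2e^{cv(s)}\le60\,e^{2s}\qquad\text{for all }s\ge0.
\end{equation}
In particular, $\lambda c^2\le60$.
\end{lemma}

\begin{proof}
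Let $U=e^{c(c-v)/2}\ge1$. By \eqref{lower}, $U'=-\frac12cv'U\le1-U$, so $e^s(U-1)$ is nonincreasing. Define $a$ by $v(a)=c-\frac1c$. Then $U(a)=\sqrt e>\frac32$, and for $s\le a$ we get
\[
e^sU(s)\ge e^a\big(U(a)-1\big)\ge\tfrac12e^a.
\]
For $s\ge a$ the bound $e^sU(s)\ge\frac12e^a$ is trivial. We square it and apply \eqref{upper} at $a$. Since $v^2(a)\ge c^2-2\ge\frac12c^2$, this yields
\[
e^{2s+c^2-cv(s)}\ge\tfrac14e^{2a}\ge\tfrac14\lambda v^2(a)e^{v^2(a)}\ge\tfrac18\lambda c^2e^{c^2-2}.
\]
As $8e^2<60$, \eqref{point} follows. Taking $s=0$ gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{blow}}]
Lemma \ref{key} gives $\lambda_k\to0$. We drop the index $k$, assume that $c\ge2$, and define $b$ by $v(b)=c-1$. By \eqref{D},
\begin{equation}\label{b}
b\ge(c-1)^2/D.
\end{equation}
On $(b,\infty)$ we use \eqref{mass}, \eqref{upper} and $\coth b\le1+\frac1b$ to get
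\begin{equation}\label{in}
\int_b^\infty v^2P\,ds\le cv'(b)\le\frac{2c}{c-1}\Big(1+\frac{D}{(c-1)^2}\Big).
\end{equation}

On $(0,b)$ we have $c-v\ge1$. There, \eqref{lower} gives $cv'\ge2(1-e^{-1})>1$. Moreover $v^2\le cv-v$, so \eqref{point} gives
\[
P\le\frac{60}{c^2}\,e^{-v}\,\frac{e^{2s}}{\sinh^2s}
=\frac{60}{c^2}\,e^{-v}(1+\coth s)^2
\le\frac{60}{c^2}\Big(4e^{-v}\,cv'+\frac2{\sinh^2s}\Big).
\]
Using $\int_0^\infty t^2e^{-t}dt=2$ and \eqref{D}, we obtain
\begin{equation}\label{out}
\int_0^bv^2P\,ds\le\frac{480(c+D)}{c^2}.
\end{equation}
The sum of \eqref{in} and \eqref{out} is $D\le2+Cc^{-1}+Cc^{-2}D$, with an absolute constant $C$. Since $D$ is finite for each solution, it follows that $D\le2+O(c^{-1})$ as $c\to\infty$.

In the other direction, for fixed $\sigma\ge0$, \eqref{lower} and \eqref{D} imply
\begin{equation}\label{tail}
\int_\sigma^\infty(v')^2ds\ge\frac2c\int_{v(\sigma)}^c\big(1-e^{-c(c-t)/2}\big)dt
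\ge2-\frac{2\sqrt{D\sigma}}{c}-\frac4{c^2}.
\end{equation}
Hence $D\to2$, that is, $E(u_k)\to4\pi$. Finally, $b\to\infty$ by \eqref{b}. So \eqref{tail} and \eqref{out} show that, for every fixed $\sigma>0$,
\[
\int_0^\sigma(v')^2ds\to0,\qquad\int_0^\sigma v^2P\,ds\to0.
\]
Thus each of the two measures in \eqref{conc} has total mass tending to $4\pi$, while its mass outside $B_{e^{-\sigma}}$ tends to zero. This proves \eqref{conc}.
\end{proof}

We can now prove the main result.

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
The radial symmetry and monotonicity were established above. We distinguish three cases.

\medskip
\textbf{Case 1:} $\lambda_0=0$. Lemma \ref{low} gives $u_k(0)\to\infty$, and (i) follows from Proposition \ref{blow}.

\medskip
\textbf{Case 2:} $0<\lambda_0<\frac14$. Fix $\mu\in(\lambda_0,\frac14)$. By \eqref{dec1} of Appendix \ref{sa}, the $u_k$ are uniformly bounded and tend to zero at infinity uniformly in $k$. So for large $k$ we have $\lambda_ke^{u_k^2}\le\mu$ outside a fixed compact set. Then \eqref{test} and \eqref{poin} give $E(u_k)\le4\mu E(u_k)+C$. Hence $E(u_k)$ is bounded, and \eqref{dec2} yields
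\begin{equation}\label{dom}
u_k^2(x)\le C(1-|x|^2).
\end{equation}
By interior elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\B)$ and weakly in $W^{1,2}(\B)$ to a radial function $u_0\ge0$, which satisfies \eqref{eq} with $\lambda=\lambda_0$. Lemma \ref{low} gives $u_0^2(0)\ge\ln\frac1{4\lambda_0}>0$. Therefore $u_0>0$ by the strong maximum principle.

By \eqref{poin}, the quadratic form $Q(w)=E(w)-\lambda_0\int_{\B}w^2\dV$ defines an equivalent Hilbert norm on $W^{1,2}(\B)$. By \eqref{test},
\[
Q(u_k)=(\lambda_k-\lambda_0)\int_{\B}u_k^2\dV+\lambda_k\int_{\B}u_k^2\big(e^{u_k^2}-1\big)\dV.
\]
The first term tends to zero. By \eqref{dom}, the integrand of the second is at most $C(1-|x|^2)^2$, which is integrable with respect to $dV_{\B}$. Dominated convergence gives
\[
Q(u_k)\to\lambda_0\int_{\B}u_0^2\big(e^{u_0^2}-1\big)\dV=Q(u_0).
\]
Together with the weak convergence, this shows that $u_k\to u_0$ in $W^{1,2}(\B)$.

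\medskip
\textbf{Case 3:} $\lambda_0=\frac14$. Lemma \ref{low} and \eqref{dec2} give
\[
\frac12\le\sup_{x\in\B}\frac{u_k^2(x)}{1-|x|^2}\le C\sqrt{1-4\lambda_k}\,E(u_k).
\]
The $u_k$ are uniformly bounded by \eqref{dec1}. Interior $W^{2,p}$ and Schauder estimates on geodesic balls of radius one, which are all isometric, then give $\|u_k\|_{C^2(\B)}\le C\|u_k\|_{L^\infty(\B)}$. Both inequalities in \eqref{end} follow.
\end{proof}

\appendix

\section{Decay estimates}\label{sa}

\begin{lemma}
For each $\lambda_*>0$ there is a constant $C=C(\lambda_*)$ such that every radial solution with $\lambda_*\le\lambda<\frac14$ satisfies
\begin{equation}\label{dec1}
u(x)\le C(1-|x|^2)^{\lambda_*}
\end{equation}
and
\begin{equation}\label{dec2}
u^2(x)\le C\sqrt{1-4\lambda}\,E(u)\,(1-|x|^2).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{key} gives $c^2\le\max\{4,60/\lambda_*\}$. By \eqref{mass},
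\[
v'(s)\ge\lambda v(s)\int_s^\infty\frac{dt}{\sinh^2t}=\lambda v(s)(\coth s-1).
\]
Hence $v(s)(1-e^{-2s})^{-\lambda}$ is nondecreasing. Its limit at infinity is $c$, and \eqref{dec1} follows.

For \eqref{dec2}, we regard $u$ as a function of $\rho$, so that
\begin{equation}\label{rho}
(u'\sinh\rho)'=-\lambda ue^{u^2}\sinh\rho.
\end{equation}
Put $\kappa=\frac12\sqrt{1-4\lambda}$ and $y=u\sqrt{\sinh\rho}$. Then
\[
y''=\Big(\frac14-\frac1{4\sinh^2\rho}-\lambda e^{u^2}\Big)y\le\kappa^2y,
\]
so $h=e^{-\kappa\rho}(y'+\kappa y)$ is nonincreasing. If $h$ were negative at some point, the relation $(e^{\kappa\rho}y)'=e^{2\kappa\rho}h$ would force $y$ to become negative. Thus $h\ge0$, and $y(t)\ge y(\rho)e^{-\kappa(t-\rho)}$ for $t\ge\rho$. Squaring, integrating in $t$ and using \eqref{poin}, we get
\begin{equation}\label{far}
u^2(\rho)\sinh\rho\le2\kappa\int_0^\infty y^2dt=\frac\kappa\pi\int_{\B}u^2\dV\le\frac{4\kappa}\pi E(u).
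\end{equation}
Since $c$ is bounded, integration of \eqref{rho} gives $-u'(\rho)\le Cc\rho$. So $u(\rho_*)\ge c/2$ for some $\rho_*>0$ depending only on $\lambda_*$, and \eqref{far} at $\rho_*$ yields $c^2\le C\kappa E(u)$. Consequently
\[
\frac{u^2}{1-|x|^2}=u^2\cosh^2\frac\rho2\le c^2+u^2\sinh\rho\le C\kappa E(u),
\]
which is \eqref{dec2}.
\end{proof}

\end{document}
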